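# Global regularity and uniqueness for irreversible damage in Kelvin–Voigt solids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Frémond–Nedjar damage system with inertia, irreversibility, quadratic coupling to the strain, and the ordinary Laplacian. In three dimensions, strong solutions were known only for short times, and uniqueness of global weak solutions was open. We prove that strong solutions exist globally for large data and that weak solutions are unique. We also prove uniqueness for the rate-independent dynamic fracture model of Larsen, Ortner and Süli. The main tool is an $L^q$ estimate, for every finite $q\ge2$, for parabolic systems whose possibly discontinuous coefficients depend on a bounded subsolution of the heat equation.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded smooth domain. Fix $T>0$ and write $\Omega_t=\Omega\times(0,t)$. The model of Frémond and Nedjar [11] for a displacement $u$ and a damage variable $\chi\in[0,1]$ is

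$$u_{tt}-\operatorname{div}\big(a(\chi)\mathbb C\varepsilon(u)+b(\chi)\mathbb V\varepsilon(u_t)\big)=f,\tag{1}$$

$$\chi_t+\partial I_{(-\infty,0]}(\chi_t)-\Delta\chi+\beta(\chi)+\pi(\chi)+a'(\chi)e(u)\ni0.\tag{2}$$

Here $\varepsilon(u)$ is the symmetric gradient and $e(u)=\frac12\mathbb C\varepsilon(u):\varepsilon(u)$. We prescribe $(u,u_t,\chi)(0)=(u_0,v_0,\chi_0)$ and $\partial_n\chi=0$. The displacement takes values in $V=H^1_0(\Omega;\mathbb R^d)$ (clamped boundary) or $V=H^1(\Omega;\mathbb R^d)$ (traction boundary). For a symmetric matrix field $F$, $\operatorname{div}F\in V^*$ denotes the functional $\psi\mapsto-\int F:\varepsilon(\psi)$.

### Previous results

Bonetti, Schimperna and Segatti [5, 6] proved local existence for a degenerate version with scalar displacement. Global regularity has been obtained by regularizing (2), either with a $p$-Laplacian, $p>d$ (Rocca and Rossi [20]), or, in two dimensions, with an additional term $-\Delta\chi_t$ (Farshbaf-Shaker and Heinemann [10]).

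For (1)–(2) itself, the best results I know are those of Lasarzik, Rocca and Rossi [16]. For $d\le3$ they prove:

- global existence of weak solutions, in a formulation due to Heinemann and Kraus [14];
- local-in-time existence of strong solutions, when $\mathbb C=\mathbb V$ and the boundary is traction-free;
- weak–strong uniqueness for regular potentials, as long as the strong solution exists.

They leave open both global strong solvability and uniqueness of weak solutions.

For the scalar, reversible Ambrosio–Tortorelli system, regularity in all dimensions was proved by Babadjian, Millot and Rodiac [4] and, in the parabolic case, by Rakovsky [19]. Those proofs use the De Giorgi–Nash–Moser theorem, which is not available for systems.

### Hypotheses and results

Write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and let $H^2_N=\{\chi\in H^2:\partial_n\chi=0\}$. Bochner spaces are over $(0,T)$ unless stated otherwise. Set
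$$\mathcal U=H^1(V)\cap H^2(V^*),\qquad \mathcal X=H^1(L^2)\cap L^2(H^2_N).$$

**(H1)** $\mathbb C$ and $\mathbb V$ are constant, symmetric, positive definite maps on symmetric matrices. The function $a\in C^{1,1}([0,1])$ is nonnegative and nondecreasing. The functions $b,\pi$ are Lipschitz on $[0,1]$, and $\min b>0$.

**(H2)** $\beta=\partial\hat\beta$, where $\hat\beta:\mathbb R\to[0,\infty]$ is convex, lower semicontinuous, finite at $0$, and infinite outside $[0,1]$.

**(H3)** For some finite $p$ with $p>d$ and $p\ge4$, we have $u_0\in V$, $v_0\in L^2$, $f\in L^2(V^*)$ and
$$N_p(u_0,v_0,f):=\|\varepsilon(u_0)\|_p+\|\varepsilon(w_0)\|_{L^p(\Omega_T)}<\infty .$$
Here $w_0$ solves $\partial_tw_0-\operatorname{div}\mathbb V\varepsilon(w_0)=f$ with $w_0(0)=v_0$.

Hypothesis (H2) includes the obstacle and logarithmic potentials. Hypothesis (H3) holds, for example, if $u_0,v_0\in V\cap W^{1,p}$ and $f=f_0+\operatorname{div}F_0$ with $f_0,F_0\in L^p(\Omega_T)$; see Section 3. In three dimensions one may take $p=4$.

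**Theorem 1 (global strong solutions).** Assume (H1)–(H3). Let $\chi_0\in H^2_N$, and suppose $\beta(\chi_0)$ has a selection in $L^2$.

(a) There is exactly one pair $(u,\chi)\in\mathcal U\times\mathcal X$ with the given initial values that solves (1) in $V^*$ and (2) almost everywhere, with selections in $L^2(\Omega_T)$. It satisfies $\varepsilon(u_t)\in L^p(\Omega_T)$. On bounded sets of data, $(\varepsilon(u_t),\chi)\in L^p(\Omega_T)\times L^\infty(\Omega_T)$ is Lipschitz with respect to $N_p(u_0,v_0,f)+\|\chi_0\|_\infty$.

(b) If also $d\le3$, $u_0\in H^2$, $v_0\in V\cap W^{1,4}$ and $f\in L^2(\Omega_T)$, then
$$u\in H^1(H^2)\cap H^2(L^2),\qquad \chi\in W^{1,\infty}(L^2)\cap H^1(H^1)\cap L^\infty(H^2).$$

(c) Suppose further that $V=H^1$, $\mathbb C=\mathbb V$, $b\in C^{1,1}$, $f\in L^2(H^1)$, $u_0\in H^3$, $v_0\in H^2$, and $\mathbb C\varepsilon(u_0)n=\mathbb C\varepsilon(v_0)n=0$ on $\partial\Omega$. Then $\mathbb C\varepsilon(u)n=0$ on the boundary and
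$$u\in H^1(H^3)\cap W^{1,\infty}(H^2)\cap H^2(H^1).$$

Parts (b) and (c) give, for arbitrary $T$, the regularity class that [16] obtains for short times.

Next let $W'=\pi$. Following [16], a *weak solution* is a pair $u\in\mathcal U$, $\chi\in H^1(L^2)\cap L^\infty(H^1)$ with $0\le\chi\le1$ and $\chi_t\le0$ that takes the initial values, solves (1), and satisfies two inequalities. First, for a.e. $t$ and all $0\le\zeta\in H^1\cap L^\infty$,
$$\int_\Omega\big(\chi_t+a'(\chi)e(u)+\pi(\chi)\big)\zeta+\nabla\chi\cdot\nabla\zeta\le0.\tag{3}$$
Second, for every $t$,
$$\mathcal E(t)+\int_{\Omega_t}\big(b(\chi)\mathbb V\varepsilon(u_t):\varepsilon(u_t)+\chi_t^2\big)\le\mathcal E(0)+\int_0^t\langle f,u_t\rangle,\tag{4}$$
where
$$\mathcal E(t)=\tfrac12\|u_t(t)\|_2^2+\mathcal I(t,\chi(t)),\qquad \mathcal I(t,\zeta)=\int_\Omega a(\zeta)e(u(t))+\tfrac12|\nabla\zeta|^2+W(\zeta).$$

**Theorem 2 (uniqueness of weak solutions).** Assume (H1) and (H3), and let $\chi_0\in H^1$. Then there is at most one weak solution.

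Larsen, Ortner and Süli [15] proved existence for a rate-independent variant. Up to positive constants, which play no role below, it has $a(s)=b(s)=s^2+\kappa_0$ with $\kappa_0>0$, and $W(s)=\frac12(1-s)^2$.

By a *rate-independent solution* we mean $u\in\mathcal U$ and a nonincreasing map $\chi:[0,T]\to H^1(\Omega;[0,1])$ that take the initial values and solve (1), and such that for every $t$:

- $\chi(t)$ minimizes $\mathcal I(t,\cdot)$ among all $\zeta\in H^1$ with $\zeta\le\chi(t)$;
- (4) holds as an equality, with the term $\chi_t^2$ omitted.

**Theorem 3.** If $d\le3$ and (H3) holds with $p=6$, there is at most one rate-independent solution.

I know of no earlier uniqueness theorem for this model. None of the three theorems requires smallness. They do not cover mixed boundary conditions or vanishing viscosity $b$.

### Method

The scheme comes from the work of Cavalleri, Colli, Miranville and Rocca [9] on a tumor model with reversible damage and no inertia. They freeze the phase variables and solve the Kelvin–Voigt balance with bounds *independent of the frozen fields*. Integrating the strain rate in time then gives the control of the strain needed for a fixed point. Their uniform bounds are in $L^2$, and their coupling is Lipschitz in the strain.

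We show that the same uniformity holds in every $L^q$, provided the frozen field lies in a class that the flow rule preserves.

Let $P_t$ be the Neumann heat semigroup. Let $\mathcal S_K$ be the set of measurable $\phi:\Omega\times[0,T]\to[0,1]$ such that
$$\phi(t)\le P_{t-s}\phi(s)+K(t-s)\quad\text{a.e. in }\Omega,\text{ for all }s<t.\tag{5}$$
This is the integrated form of $\phi_t-\Delta\phi\le K$. Fix $\nu>0$, and call a symmetric map $A$ on symmetric matrices *admissible* if $\nu\le A\le\nu^{-1}$.

**Theorem 4.** Let $\mathbb A$ be a $C^{1/2}$ function on $[0,1]$ with admissible values. Let $\phi\in\mathcal S_K$ and $2\le q<\infty$. The solution of
$$w_t-\operatorname{div}\big(\mathbb A(\phi)\varepsilon(w)\big)=\operatorname{div}F,\qquad w(0)=0,$$
satisfies $\|\varepsilon(w)\|_{L^q(\Omega_T)}\le C\|F\|_{L^q(\Omega_T)}$, where $C$ depends only on $\Omega,T,q,K,\mathbb A$.

The class $\mathcal S_K$ has no uniform VMO modulus. However, at each point only boundedly many dyadic scales carry a large oscillation, and this is enough. Selecting scales by means of a bounded subsolution is a familiar idea for harmonic maps [12]. The last step of the proof follows Caffarelli and Peral [8] and Acerbi and Mingione [1].

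## 2. Proof of Theorem 4

Extend $\phi$ by $1$ for $t<0$ and by $0$ for $t>T$. Then (5) holds on $X=\Omega\times\mathbb R$. Put $A=\mathbb A(\phi)$. For $z=(x,t)\in X$ define
$$B_r(x)=\{y\in\Omega:|y-x|<r\},$$
$$Q_r(z)=B_r(x)\times(t-r^2,t),\qquad D_r(z)=B_r(x)\times(t-r^2,t+r^2).$$
For $r\le1$ both cylinders have measure comparable to $r^{d+2}$. The $D_r$ are the balls of a metric on $X$. We write $\operatorname{avg}$ for a mean value.

### 2.1. Standard facts

The kernel $\Gamma_\tau$ of $P_\tau$ satisfies, for $\tau$ in any bounded interval,
$$c\tau^{-d/2}e^{-C|x-y|^2/\tau}\le\Gamma_\tau(x,y)\le C\tau^{-d/2};\tag{6}$$
see [13].

All solutions below belong to $L^2(I;V)\cap H^1(I;V^*)$ on bounded time intervals $I$. An equation holds *in a cylinder* if it holds for $V$-valued test functions vanishing outside that cylinder. This includes the boundary condition.

We use four facts about $v_t-\operatorname{div}(A\varepsilon(v))=\operatorname{div}F$ with admissible $A$.

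**(F1)** If $v$ starts from zero, then $\|\varepsilon(v)\|_{L^2}\le\nu^{-1}\|F\|_{L^2}$ on any time interval. This follows by testing with $v$.

**(F2)** If the equation holds in $Q_{2r}$, then
$$\int_{Q_r}|\varepsilon(v)|^2\le C\int_{Q_{2r}}\big(r^{-2}|v|^2+|F|^2\big).$$
This follows by testing with $\zeta^2v$ for a cutoff $\zeta$.

**(F3)** If $A$ is constant, $|I|\le1$, and $v$ starts from zero, then
$$\|v\|_{L^2(\Omega\times I)}\le C\|F\|_{L^{m}(\Omega\times I)},\qquad \tfrac1m=\tfrac12+\tfrac1{d+2}.$$
Indeed, the solution $\psi$ of the backward problem with source $v$ is bounded in $L^\infty(I;H^1)\cap L^2(I;H^2)$ by $C\|v\|_{L^2}$. The Gagliardo–Nirenberg inequality then bounds $\varepsilon(\psi)$ in $L^{2+4/d}=L^{m'}$. Finally, $\iint|v|^2=-\iint F:\varepsilon(\psi)$.

**(F4)** There is $r_0=r_0(\Omega)\in(0,1]$ with the following property. If $A$ is constant, $4r\le r_0$, and the equation holds in $Q_{4r}$ with $F=0$, then
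$$\sup_{Q_{2r}}|\varepsilon(v)|^2\le C\operatorname{avg}_{Q_{4r}}|\varepsilon(v)|^2 .$$

To recall the proof, scale to $r=1$; the rescaled boundaries are uniformly smooth. After mollification in time, testing with $\zeta^2v_t$ bounds $v_t$ locally in $L^2$ by $\varepsilon(v)$. Time derivatives solve the same equation, so alternating this estimate with (F2) bounds every $\partial_t^jv$, $j\ge1$.

Local elliptic regularity [17, Chapter 4] then bounds $\varepsilon(v)$ and $\varepsilon(v_t)$ in $L^2_tH^k_x$ for every $k$. The lower-order norm of $v$ in the elliptic estimate is controlled by Korn's inequality, after subtracting a rigid motion except at a clamped boundary. Sobolev embedding gives (F4).

### 2.2. Oscillation of a subsolution

Define $\omega(z,r)\in[0,1]$ by
$$\omega(z,r)^2=\min_c\operatorname{avg}_{Q_r(z)}|\phi-c|^2.$$

**Lemma 5.** Let $R\le1$.

(a) For each $\delta>0$ and $z\in X$, at most $N(\delta,K,\Omega)$ integers $k\ge0$ satisfy $\omega(z,2^{-k}R)>\delta$.

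(b) For $0<\rho\le R$ and $z_0\in X$, we have $\operatorname{avg}_{z\in D_R(z_0)}\omega(z,\rho)^2\le C(\rho/R)^2$.

*Proof.* For $s<s'$ put
$$U(y',s',s)=\int_\Omega\Gamma_{s'-s}(y',y)\,|\phi(y,s)-\phi(y',s')|^2\,dy .$$
Expanding the square and using (5) gives
$$U(y',s',s)\le P_{s'-s}[\phi(s)^2](y')-\phi(y',s')^2+2K(s'-s).$$
Fix a pole $(\bar x,\bar t)$ and let $m(s)=P_{\bar t-s}[\phi(s)^2](\bar x)+2K(\bar t-s)$. By the semigroup property,
$$\int_\Omega\Gamma_{\bar t-s'}(\bar x,y')\,U(y',s',s)\,dy'\le m(s)-m(s'),\qquad s<s'<\bar t.\tag{7}$$
In particular $m$ is nonincreasing. Also $0\le m(s)\le1+2K(\bar t-s)$.

(a) Take the pole $z=(x,t)$. Choose $\theta=2^{-j}\le\frac12$ with $4\theta^2\le\delta^2$. Let $r=2^{-k}R$ and $s'=t-\theta^2r^2$.

For $s\in(t-r^2,t-2\theta^2r^2)$ and $y,y'\in B_r(x)$, both kernels occurring in (7) are at least $c_\theta r^{-d}$. With $c=\operatorname{avg}_{B_r(x)}\phi(s')$, Jensen's inequality gives
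$$\operatorname{avg}_{B_r(x)}|\phi(s)-c|^2\le C_\theta\big[m(t-r^2)-m(t-\theta^2r^2)\big].$$
The remaining times make up a fraction $2\theta^2$ of $Q_r(z)$. Hence
$$\omega(z,r)^2\le\tfrac12\delta^2+C_\theta\big[m(t-r^2)-m(t-\theta^2r^2)\big].$$
The brackets are nonnegative, and their sum over $k$ telescopes to at most $j(1+2K)$. This proves (a).

(b) Write $z_0=(x_0,t_0)$ and take the pole $(x_0,t_0+3R^2)$. For $(x,t)\in D_R(z_0)$, the choice $c=\phi(x,t+\rho^2)$ and (6) give
$$\omega((x,t),\rho)^2\le C\rho^{-2}\int_{t-\rho^2}^tU(x,t+\rho^2,s)\,ds .$$
The time from $t+\rho^2$ to the pole lies in $[R^2,4R^2]$. So (6) and (7) yield
$$\operatorname{avg}_{x\in B_R(x_0)}\omega((x,t),\rho)^2\le C\big[m(t-\rho^2)-m(t+\rho^2)\big].$$
The integral of the bracket over $|t-t_0|<R^2$ is at most $2\rho^2(1+10K)$. Dividing by $2R^2$ proves (b). ∎

### 2.3. Homogeneous solutions

Call $w$ *homogeneous* in a cylinder if $w_t=\operatorname{div}(A\varepsilon(w))$ there. Set
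$$E(z,r)=\operatorname{avg}_{Q_r(z)}|\varepsilon(w)|^2,\qquad\gamma=\frac4{d+2}\le1.$$

**Lemma 6.** If $w$ is homogeneous in $Q_{4r}(z)$ and $4r\le r_0$, then $w=h+v$ with
$$\sup_{Q_r(z)}|\varepsilon(h)|^2\le CE(z,4r),\qquad \operatorname{avg}_{Q_r(z)}|\varepsilon(v)|^2\le C\omega(z,4r)^\gamma E(z,4r).$$

*Proof.* Write $E$ and $\omega$ for the values at $(z,4r)$. Let $c=\operatorname{avg}_{Q_{4r}}\phi$ and $\bar A=\mathbb A(c)$. Since $|A-\bar A|^{d+2}\le C|\phi-c|^2$,
$$\operatorname{avg}_{Q_{4r}}|A-\bar A|^2\le\big(\operatorname{avg}_{Q_{4r}}|A-\bar A|^{d+2}\big)^{2/(d+2)}\le C\omega^\gamma.\tag{8}$$
On $\Omega\times(t-16r^2,t)$, let $v$ start from zero and solve
$$v_t-\operatorname{div}(\bar A\varepsilon(v))=\operatorname{div}\big(1_{Q_{4r}}(A-\bar A)\varepsilon(w)\big).$$
Then $h=w-v$ solves the homogeneous equation with coefficient $\bar A$ in $Q_{4r}$. By (F1) and (F4), $\sup_{Q_{2r}}|\varepsilon(h)|^2\le CE$.

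By (F3), Hölder's inequality and (8),
$$\operatorname{avg}_{Q_{2r}}|v|^2\le Cr^2\omega^\gamma E.$$
In $Q_{4r}$ we also have $v_t-\operatorname{div}(A\varepsilon(v))=\operatorname{div}((A-\bar A)\varepsilon(h))$. Applying (F2) and (8) to this equation gives the bound for $\varepsilon(v)$. ∎

**Lemma 7.** Let $w$ be homogeneous in $Q_R(z)$, with $R\le r_0$. For every $\kappa>0$ and $0<\rho\le R$,
$$E(z,\rho)\le C_\kappa(R/\rho)^\kappa E(z,R).$$

*Proof.* For $\theta\le\frac14$, Lemma 6 gives
$$E(z,\theta\rho)\le C_0\big(1+\theta^{-d-2}\omega(z,\rho)^\gamma\big)E(z,\rho),$$
with $C_0$ independent of $\theta$. Choose a dyadic $\theta$ with $2C_0\le\theta^{-\kappa}$, and define $\delta$ by $\delta^\gamma=\theta^{d+2}$.

Iterate along the radii $\theta^kR$. By Lemma 5(a), all but $N$ of the factors are at most $\theta^{-\kappa}$. The others are at most $\theta^{-\kappa-d-2}$. Thus
$$E(z,\theta^kR)\le\theta^{-N(d+2)}\theta^{-k\kappa}E(z,R).$$
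Intermediate radii follow by inclusion. ∎

**Lemma 8.** Let $w$ be homogeneous in $D_{4R}=D_{4R}(z_0)$, with $4R\le r_0$. For every finite $\ell>2$,
$$\big(\operatorname{avg}_{D_R}|\varepsilon(w)|^\ell\big)^{1/\ell}\le C_\ell\big(\operatorname{avg}_{D_{4R}}|\varepsilon(w)|^2\big)^{1/2}.$$

*Proof.* Normalize the mean on the right to be $1$. Let $z\in D_{2R}$ and $\rho=sR$ with $0<s\le\frac14$. Since $Q_R(z)\subset D_{4R}$, Lemma 7 gives $E(z,4\rho)\le C_\kappa s^{-\kappa}$.

Decompose $w=h+v$ on $Q_\rho(z)$ by Lemma 6. Then $|\varepsilon(h)|\le M/2$, where $M=C'_\kappa s^{-\kappa/2}$. Wherever $|\varepsilon(w)|>M$, we therefore have $|\varepsilon(w)|\le2|\varepsilon(v)|$. Hence
$$\operatorname{avg}_{Q_\rho(z)}|\varepsilon(w)|^21_{\{|\varepsilon(w)|>M\}}\le C_\kappa s^{-\kappa}\omega(z,4\rho)^\gamma .$$

Average this over $z\in D_{2R}$. Each $(x',t')\in D_R$ belongs to $Q_\rho(z)$ for all $z\in B_\rho(x')\times(t',t'+\rho^2)$, a subset of $D_{2R}$ of measure at least $c\rho^{d+2}$. Fubini's theorem, Jensen's inequality and Lemma 5(b) give
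$$\operatorname{avg}_{D_R}|\varepsilon(w)|^21_{\{|\varepsilon(w)|>M\}}\le C_\kappa s^{\gamma-\kappa}\le C''_\kappa M^{2-2\gamma/\kappa}.$$
As $s$ varies, this holds for all $M$ above a fixed constant. Choose $\kappa<2\gamma/\ell$ and integrate against $M^{\ell-3}dM$. ∎

### 2.4. Conclusion

By (F1) we may assume $q>2$. Extend $F$ by zero, and extend $w$ to the solution on $X$ that vanishes for $t<0$. For $\delta\in(0,1)$ and $M>1$, to be chosen, put
$$G=|\varepsilon(w)|,\qquad H=\delta^{-1/2}|F|,\qquad \Psi=G^2+H^2.$$
By (F1), $\Psi\in L^1(X)$. Let $r_1=r_0/20$ and $\lambda_0^2=\sup_z|D_{r_1}(z)|^{-1}\int_X\Psi$.

Fix $\lambda>\lambda_0$. For a.e. $z$ with $G(z)>\lambda$, there is a largest radius $r_z$ such that $\operatorname{avg}_{D_{r_z}(z)}\Psi=\lambda^2$. It satisfies $r_z<r_1$, and all larger radii give smaller means. Vitali's lemma yields disjoint such balls $D^i$ whose dilates $5D^i$ cover $\{G>\lambda\}$ up to a null set.

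Let $v_i$ be the solution with source $\operatorname{div}(1_{20D^i}F)$ that vanishes for $t<0$. By (F1),
$$\int_X|\varepsilon(v_i)|^2\le C\delta\lambda^2|D^i|.$$
The function $w-v_i$ is homogeneous in $20D^i$, so Lemma 8 gives
$$\int_{5D^i}|\varepsilon(w-v_i)|^{q+1}\le C\lambda^{q+1}|D^i|.$$
We also have the pointwise bound
$$G^21_{\{G>M\lambda\}}\le4|\varepsilon(v_i)|^2+C(M\lambda)^{1-q}|\varepsilon(w-v_i)|^{q+1}.$$
Finally, $\int_{D^i}\Psi=\lambda^2|D^i|$ implies
$$\tfrac12\lambda^2|D^i|\le\int_{D^i\cap\{G>\lambda/2\}}G^2+\int_{D^i\cap\{H>\lambda/2\}}H^2 .$$
Combining these estimates and summing over $i$,
$$\int_{\{G>M\lambda\}}G^2\le C(\delta+M^{1-q})\Big(\int_{\{G>\lambda/2\}}G^2+\int_{\{H>\lambda/2\}}H^2\Big).$$

Multiply by $(q-2)\lambda^{q-3}$ and integrate over $(\lambda_0,L/M)$. The finite quantity $I_L=\int_XG^2\min(G,L)^{q-2}$ satisfies
$$I_L\le(M\lambda_0)^{q-2}\int_XG^2+C(\delta M^{q-2}+M^{-1})\Big(I_L+\int_XH^q\Big).$$
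Choose $M$ large and then $\delta$ small to absorb $I_L$, and let $L\to\infty$. Both $\lambda_0$ and $\|G\|_{L^2(X)}$ are at most $C\|F\|_{L^q(\Omega_T)}$, so Theorem 4 follows. ∎

**The examples for (H3).** By elliptic $L^p$ theory, $f_0=\operatorname{div}F_1+\varrho$, where $F_1\in L^p(\Omega_T)$ and $\varrho(t)$ is a rigid motion, zero in the clamped case. Apply Theorem 4 with constant coefficients to $w_0-v_0-\int_0^t\varrho$. For the data of Theorem 1(c), (H3) holds with $p=6$ because $w_0\in L^\infty(H^2)$.

## 3. The momentum balance with frozen damage

**Lemma 9.** Let $0\le\chi\le1$, $\chi^2\in\mathcal S_K$ and $2\le q<\infty$. Equation (1) with source $f+\operatorname{div}F$ has a unique solution $u\in\mathcal U$. For $t\le T$,
$$\|\varepsilon(u_t)\|_{L^q(\Omega_t)}\le C\big(N_q(u_0,v_0,f)+\|F\|_{L^q(\Omega_t)}\big),$$
with $C$ independent of $\chi$ and $t$.

*Proof.* The function $\mathbb A(s)=b(\sqrt s)\mathbb V$ is $C^{1/2}$. Let $\mathcal T:F\mapsto\varepsilon(w)$ be the operator of Theorem 4 with $\phi=\chi^2$. It is causal, so it is uniformly bounded on each $L^q(\Omega_t)$.

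The problem is equivalent to the following equation for $Y=\varepsilon(u_t)$:
$$Y=\varepsilon(w_0)+\mathcal T\big[F+(b(\chi)-1)\mathbb V\varepsilon(w_0)+a(\chi)\mathbb C\varepsilon(u_0)\big]+\mathcal VY,$$
where $\mathcal VY=\mathcal T\big[a(\chi)\mathbb C\int_0^\cdot Y\big]$. We have
$$\|\mathcal VY\|_{L^q(\Omega_t)}^q\le C\int_0^t\|Y\|_{L^q(\Omega_s)}^q\,ds,$$
and so $\|\mathcal V^n\|^q\le(CT)^n/n!$. The Neumann series therefore inverts $1-\mathcal V$ in both $L^2$ and $L^q$. ∎

Denote the solution with $F=0$ by $u[\chi]$, and put
$$g[\chi]=a'(\chi)e(u[\chi])+\pi(\chi),\qquad k^*(x,t)=\operatorname*{ess\,sup}_{0<s<t}|k(x,s)|.$$
Since $\varepsilon(u)^*(t)\le|\varepsilon(u_0)|+\int_0^t|\varepsilon(u_t)|$, Lemma 9 bounds $\|\varepsilon(u)^*(T)\|_p$ and $\|g[\chi]^*(T)\|_{p/2}$ uniformly in $\chi$.

Let $u_i=u[\chi_i]$ for two such fields. The difference $u_1-u_2$ solves the problem with coefficients given by $\chi_1$, zero data, and
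$$F=(b(\chi_1)-b(\chi_2))\mathbb V\varepsilon(\partial_tu_2)+(a(\chi_1)-a(\chi_2))\mathbb C\varepsilon(u_2).\tag{9}$$
Lemma 9 gives $\|\varepsilon(u_1-u_2)^*(t)\|_p\le C\|\chi_1-\chi_2\|_{L^\infty(\Omega_t)}$. By Hölder's inequality,
$$\|(g[\chi_1]-g[\chi_2])^*(t)\|_{p/2}\le C\|\chi_1-\chi_2\|_{L^\infty(\Omega_t)}.\tag{10}$$
If the data $(u_0,v_0,f)$ also differ, linearity adds $C$ times $N_p$ of their difference to the right side.

## 4. The flow rule with frozen force

Given $g$, we seek $\chi\in\mathcal X$ with $\chi(0)=\chi_0$, and $\xi,\eta\in L^2(\Omega_T)$, such that
$$\chi_t+\eta-\Delta\chi+\xi+g=0,\qquad \xi\in\beta(\chi),\qquad \chi_t\le0\le\eta,\qquad \eta\chi_t=0.\tag{11}$$
Related existence and comparison results are due to Akagi and Kimura [3] and Akagi and Efendiev [2].

**Lemma 10.** Assume either (H2) or $\hat\beta\equiv0$ on $\mathbb R$. Let $\chi_0$ be as in Theorem 1, and let $g^*(T)\in L^{p/2}(\Omega)$. Then (11) has a unique solution. Any two solutions, with data $(\chi_{0,i},g_i)$, satisfy
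$$\|\chi_1-\chi_2\|_{L^\infty(\Omega_t)}\le\|\chi_{0,1}-\chi_{0,2}\|_\infty+C\int_0^ts^{-d/p}\|(g_1-g_2)^*(t-s)\|_{p/2}\,ds.\tag{12}$$

*Proof of existence.* Let $\Phi(\chi)=\int\frac12|\nabla\chi|^2+\hat\beta(\chi)$ on $L^2$. We use the following standard facts [7]. The subdifferential of $\Phi$ is $S=-\Delta+\beta$, with domain contained in $H^2_N$, and
$$\|\Delta\chi\|_2^2+\|\xi\|_2^2\le\|-\Delta\chi+\xi\|_2^2\quad\text{for }\xi\in\beta(\chi).$$
The resolvent $J_\lambda=(1+\lambda S)^{-1}$ is an order-preserving contraction. The Yosida approximation $S_\lambda=(1-J_\lambda)/\lambda$ is Lipschitz and is the gradient of
$$\Phi_\lambda(\chi)=\Phi(J_\lambda\chi)+\tfrac1{2\lambda}\|\chi-J_\lambda\chi\|_2^2.$$
Moreover $S_\lambda\chi\in S(J_\lambda\chi)$, and $\|S_\lambda\chi_0\|_2\le C$ because $\chi_0$ lies in the domain of $S$.

Solve the ordinary differential equation in $L^2$
$$\partial_t\chi_\lambda=-(S_\lambda\chi_\lambda+g)^+,\qquad\chi_\lambda(0)=\chi_0.\tag{13}$$
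Put $y_\lambda=J_\lambda\chi_\lambda$, $\sigma_\lambda=S_\lambda\chi_\lambda$ and $G_\lambda=|S_\lambda\chi_0|+g^*(T)$. The functions $G_\lambda$ are bounded in $L^2$, since $p\ge4$.

As $\chi_\lambda$ is nonincreasing, so is $y_\lambda$. Hence $\lambda\partial_t\sigma_\lambda\ge\partial_t\chi_\lambda$. On $\{\sigma_\lambda<-G_\lambda\}$ the right side vanishes, by (13). Thus $\|(\sigma_\lambda+G_\lambda)^-\|_2$ is nonincreasing in time, and $\sigma_\lambda\ge-G_\lambda$. It follows that $\eta_\lambda=(\sigma_\lambda+g)^-$ satisfies
$$0\le\eta_\lambda\le2G_\lambda,\qquad \partial_t\chi_\lambda+\eta_\lambda+\sigma_\lambda+g=0,\qquad \eta_\lambda\partial_t\chi_\lambda=0.$$
Testing with $\partial_t\chi_\lambda$ gives
$$\Phi_\lambda(\chi_\lambda(t))+\int_{\Omega_t}(\partial_t\chi_\lambda+g)\partial_t\chi_\lambda\le\Phi(\chi_0).\tag{14}$$

Consequently $\partial_t\chi_\lambda$, $\eta_\lambda$ and $\sigma_\lambda$ are bounded in $L^2(\Omega_T)$. Also $y_\lambda$ is bounded in $H^1(L^2)\cap L^\infty(H^1)$, and $\chi_\lambda-y_\lambda\to0$ in $C([0,T];L^2)$.

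Along a subsequence, $y_\lambda\to\chi$ in $C([0,T];L^2)$, and $(\partial_t\chi_\lambda,\eta_\lambda,\sigma_\lambda)\rightharpoonup(\chi_t,\eta,\sigma)$. Maximal monotonicity gives $\sigma\in S\chi$, so $\chi\in\mathcal X$.

By lower semicontinuity in (14) and the chain rule for $\Phi$,
$$-\int_{\Omega_T}\eta\chi_t=\int_{\Omega_T}(\chi_t+\sigma+g)\chi_t\le0.$$
Since $\chi_t\le0\le\eta$, this forces $\eta\chi_t=0$.

*Proof of (12).* Let $G=(g_1-g_2)^*$ and
$$\psi(t)=\|\chi_{0,1}-\chi_{0,2}\|_\infty+\int_0^tP_sG(t-s)\,ds.$$
Then $\psi\in\mathcal X$ and $\psi_t-\Delta\psi=G$. Since $G$ is nonnegative and nondecreasing in time, $\psi_t\ge0$. By (6), $\|\psi(t)\|_\infty$ is bounded by the right side of (12). By symmetry, it suffices to prove that $y=\chi_1-\chi_2-\psi\le0$.

Where $y>0$, we have $\xi_1\ge\xi_2$. Where $y_t>0$, we have $\partial_t\chi_2<\partial_t\chi_1\le0$, and hence $\eta_2=0$. Subtracting the equations shows that $y_t\le\Delta y$ where both conditions hold. Therefore
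$$y_t\le(\Delta y)^+\quad\text{on }\{y>0\}.$$

If $\hat\beta\equiv0$, this inequality holds on all of $\Omega_T$, and we set $Z=y$. Under (H2), $y$ is bounded, so $\nabla y\in L^4(\Omega_T)$ by Gagliardo–Nirenberg. In that case set $Z=\Theta(y)$, where $\Theta$ is smooth, convex, zero on $(-\infty,0]$ and positive on $(0,\infty)$. In both cases $Z\in\mathcal X$, $Z(0)\le0$, and
$$k:=Z_t-\alpha\Delta Z\le0,\qquad\alpha=1_{\{\Delta Z>0\}}.$$

We approximate $\alpha$ as in the classical uniqueness proof for the Stefan problem. Let $\alpha_n$ be $1/n$ plus a mollification of $\alpha$, taken so fine that
$$d_n:=\int_{\Omega_T}\frac{(\alpha-\alpha_n)^2}{\alpha_n}|\Delta Z|^2\to0.$$
Let $Z_n\in\mathcal X$ solve $\partial_tZ_n-\alpha_n\Delta Z_n=k$ with $Z_n(0)=Z(0)$. The maximum principle gives $Z_n\le0$.

The difference $v=Z-Z_n$ satisfies $v_t-\alpha_n\Delta v=(\alpha-\alpha_n)\Delta Z$ and $v(0)=0$. Testing with $-\Delta v$ gives $\int_{\Omega_T}\alpha_n|\Delta v|^2\le d_n$. Since $\alpha_n\le2$, the equation shows that $v_t\to0$ in $L^2(\Omega_T)$. Thus $Z\le0$, and so $y\le0$. ∎

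## 5. Proof of Theorem 1

### Part (a)

Let $K=2\hat\beta(0)+2\max|\pi|$ and
$$\mathcal K=\{\chi\in C([0,T];L^2):0\le\chi\le1,\ \chi^2\in\mathcal S_K\}.$$
This set is nonempty and complete in the $L^\infty(\Omega_T)$ metric.

Every solution of (11) with $g\ge-\max|\pi|$ lies in $\mathcal K$. Indeed, $0\le\chi\le1$ by (H2), and convexity gives $-\chi\xi\le\hat\beta(0)-\hat\beta(\chi)\le\hat\beta(0)$. Hence
$$(\partial_t-\Delta)\chi^2=-2\chi(\eta+\xi+g)-2|\nabla\chi|^2\le K,$$
and Duhamel's formula gives (5).

For $\bar\chi\in\mathcal K$, let $\mathcal F\bar\chi$ be the solution of (11) with $g=g[\bar\chi]$. Since $a'\ge0$, the map $\mathcal F$ sends $\mathcal K$ into itself. Introduce the equivalent norm
$$\|\chi\|_{(\mu)}=\sup_te^{-\mu t}\|\chi\|_{L^\infty(\Omega_t)}.$$
By (10) and (12),
$$\|\mathcal F\chi_1-\mathcal F\chi_2\|_{(\mu)}\le C\Big(\int_0^\infty s^{-d/p}e^{-\mu s}ds\Big)\|\chi_1-\chi_2\|_{(\mu)}.\tag{15}$$
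Because $p>d$, the factor is at most $\frac12$ for large $\mu$. The unique fixed point gives a solution of (1)–(2).

Conversely, every solution in the stated class has $\chi\in\mathcal K$, so it is this fixed point. Keeping the data terms in (10) and (12), and applying Lemma 9 to (9), gives the Lipschitz dependence.

### Part (b)

Write $w=u_t$, and abbreviate $a(\chi),b(\chi)$ to $a,b$. We know that $\varepsilon(w)$, $\varepsilon(u)$ and $\nabla\chi$ lie in $L^4(\Omega_T)$, the last by Gagliardo–Nirenberg. Thus $F=a\mathbb C\varepsilon(u)$ is bounded in $L^2(\Omega)$ for all times, and $F_t\in L^{4/3}(\Omega_T)$.

*Time regularity of $u$.* For $h\in(0,1)$ define $w_h$ by $hw_h'+w_h=w$ and $w_h(0)=v_0$. Then $w_h\to w$ in $L^2(V)$, $w_h'(0)=0$, and $\varepsilon(w_h)$ is bounded in $L^4(\Omega_T)$.

Test (1) with $w_h'$, substitute $w=w_h+hw_h'$, and drop the two nonnegative terms containing $h$. Integrating by parts in time gives
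$$\int_{\Omega_T}|w_h'|^2+\Big[\int_\Omega\big(\tfrac12b\mathbb V\varepsilon(w_h)+F\big):\varepsilon(w_h)\Big]_0^T\le\int_{\Omega_T}f\cdot w_h'+\big(\tfrac12b_t\mathbb V\varepsilon(w_h)+F_t\big):\varepsilon(w_h).$$
Since $b_t\in L^2(\Omega_T)$, Hölder's and Young's inequalities bound $w_h'$ in $L^2(\Omega_T)$. Hence $u_{tt}\in L^2(\Omega_T)$.

*Space regularity of $u$.* For $\psi\in V$, test (1) with $\psi/b\in V$. This gives
$$\int_\Omega\big(\mathbb V\varepsilon(w)+\tfrac ab\mathbb C\varepsilon(u)\big):\varepsilon(\psi)+w\cdot\psi=\int_\Omega k\cdot\psi,$$
where
$$k=w+\frac{f-w_t}b+\frac{(b\mathbb V\varepsilon(w)+F)\nabla b}{b^2}\in L^2(\Omega_T).$$
Solving this constant-coefficient elliptic problem for $w$ yields $u_t=L(t)u+r(t)$, with $r\in L^2(V\cap H^2)$.

The linear operators $L(t)$ are uniformly bounded on $V$. By $H^2$ regularity and the embedding $H^1\subset L^4$, their norm on $V\cap H^2$ is at most $C(1+\|\nabla\chi(t)\|_4)$, which lies in $L^4(0,T)$. This linear ordinary differential equation therefore has a solution in $H^1(V\cap H^2)$ starting from $u_0$. By uniqueness in $V$, that solution is $u$.

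*Regularity of $\chi$.* Now $e(u)\in L^\infty(L^3)$, so $g=g[\chi]$ satisfies $g_t\in L^2(L^{6/5})$. Extend $g$ by $g(0)$ to negative times, and let $g_\lambda(t)$ be its mean over $(t-\sqrt\lambda,t)$. Then $g_\lambda\to g$ in $L^2(\Omega_T)$, $|g_\lambda|\le g^*(T)$, and
$$\|\partial_tg_\lambda\|_{L^2(L^{6/5})}+\sqrt\lambda\,\|\partial_tg_\lambda\|_{L^2(\Omega_T)}\le C.$$
The construction in Lemma 10 works unchanged with $g_\lambda$ in (13), and its limit is $\chi$ by uniqueness.

We have $\chi_\lambda=y_\lambda+\lambda\sigma_\lambda$. Monotonicity of $\beta$, applied to difference quotients, gives $\int\partial_ty_\lambda\,\partial_t\sigma_\lambda\ge\|\nabla\partial_ty_\lambda\|_2^2$. Differentiating $\|(\sigma_\lambda+g_\lambda)^+\|_2^2$ therefore yields
$$\frac12\frac d{dt}\|\partial_t\chi_\lambda\|_2^2+\|\nabla\partial_ty_\lambda\|_2^2+\lambda\|\partial_t\sigma_\lambda\|_2^2\le-\int_\Omega(\partial_ty_\lambda+\lambda\partial_t\sigma_\lambda)\,\partial_tg_\lambda .$$
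Here $\|\partial_t\chi_\lambda(0)\|_2\le\|G_\lambda\|_2$, and $\partial_ty_\lambda$ is already bounded in $L^2(\Omega_T)$. By $H^1\subset L^6$ and Young's inequality, $\partial_t\chi_\lambda$ is bounded in $L^\infty(L^2)$ and $\partial_ty_\lambda$ is bounded in $L^2(H^1)$.

Since $\eta_\lambda\le2G_\lambda$, the equation bounds $\sigma_\lambda$ in $L^\infty(L^2)$, and hence $y_\lambda$ in $L^\infty(H^2)$. Passing to the limit proves (b).

### Part (c)

By (b), $a,b\in L^\infty(H^2)$. Let $\Lambda=1-\operatorname{div}\mathbb C\varepsilon(\cdot)$ with the traction-free boundary condition. Keeping $\chi$ fixed, approximate (1) by the Galerkin method with the eigenfunctions of $\Lambda$. The compatibility conditions ensure that the projected initial data are bounded in $H^3\times H^2$.

Since $\mathbb C=\mathbb V$, integration by parts produces no boundary terms. The approximations, still written $u$ and $w=u_t$, solve the projection of
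$$w_t+b\Lambda w=f+R,\qquad R=bw-a(\Lambda u-u)+\mathbb C\varepsilon(w)\nabla b+\mathbb C\varepsilon(u)\nabla a.$$
For $d\le3$,
$$\|R\|_{H^1}+\big\||\nabla b|\,|\Lambda w|\big\|_2\le C\big(\|w\|_{W^{2,4}}+\|u\|_{H^3}\big).$$
Test with $\Lambda^2w$ and, as in [9], use Ehrling's lemma, here in the form $\|w\|_{W^{2,4}}\le\delta\|w\|_{H^3}+C_\delta\|w\|_{H^2}$. We obtain
$$\frac d{dt}\|\Lambda w\|_2^2+c\|w\|_{H^3}^2\le C\Big(\|\Lambda w\|_2^2+\|f\|_{H^1}^2+\|u_0\|_{H^3}^2+\int_0^t\|w\|_{H^3}^2\Big).$$
Gronwall's lemma bounds $w$ in $L^\infty(H^2)\cap L^2(H^3)$. By Lemma 9 the limit is our solution, and it inherits the boundary condition. The equation then gives $w_t\in L^2(H^1)$. ∎

## 6. Proof of Theorem 2

Let $(u,\chi)$ be a weak solution. Using $2\chi\zeta$ as the test function in (3) shows that $(\partial_t-\Delta)\chi^2\le K:=2\max|\pi|$ in the weak Neumann sense. Testing this with nonnegative solutions of the backward heat equation gives $\chi^2\in\mathcal S_K$.

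By Lemma 9, $u=u[\chi]$ and $e(u)\in H^1(L^2)$. Also $g=g[\chi]$ satisfies $g^*(T)\in L^{p/2}$. In particular, (3) extends by truncation to all nonnegative $\zeta\in H^1$.

Test (1) with $u_t$ and subtract the resulting identity from (4). The chain rule for $\int a(\chi)e(u)+W(\chi)$, which is now justified, gives
$$\tfrac12\|\nabla\chi(T)\|_2^2+\int_{\Omega_T}(\chi_t+g)\chi_t\le\tfrac12\|\nabla\chi_0\|_2^2.\tag{16}$$

Let $\chi^n$ solve (11) with $\hat\beta\equiv0$, the same $g$, and initial value $P_{1/n}\chi_0$. It satisfies (3) with the force $g$, and (16) with its own initial value.

The function $j(t)=\int\nabla\chi(t)\cdot\nabla\chi^n(t)$ is continuous, because $\chi$ is weakly continuous and $\chi^n$ is strongly continuous in $H^1$. Write $\delta_hk=k(t+h)-k(t)$ for $h>0$. Both $\delta_h\chi$ and $\delta_h\chi^n$ are nonpositive. So (3) gives, for a.e. $t$,
$$\begin{aligned}\delta_hj&=\int_\Omega\nabla\chi(t+h)\cdot\nabla\delta_h\chi^n+\nabla\chi^n(t)\cdot\nabla\delta_h\chi\\&\ge-\int_\Omega\Big((\chi_t+g)(t+h)\,\delta_h\chi^n+(\chi^n_t+g)(t)\,\delta_h\chi\Big).\end{aligned}$$
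Divide by $h$, integrate over $(0,T-h)$, and let $h\to0$:
$$j(T)-j(0)\ge-\int_{\Omega_T}\big((\chi_t+g)\chi^n_t+(\chi_t^n+g)\chi_t\big).$$
Subtracting this from the sum of the two inequalities (16) yields
$$\int_{\Omega_T}|\chi_t-\chi_t^n|^2\le\tfrac12\|\nabla(\chi_0-P_{1/n}\chi_0)\|_2^2\to0.$$
Thus $\chi^n\to\chi$ in $C([0,T];L^2)$.

Now let $(u_i,\chi_i)$, $i=1,2$, be weak solutions with the same data. Their approximations $\chi_i^n$ have the same initial value and satisfy (12) with $g_i=g[\chi_i]$. The estimate passes to the limit. Combined with (10), as in (15), it gives
$$\|\chi_1-\chi_2\|_{(\mu)}\le\tfrac12\|\chi_1-\chi_2\|_{(\mu)}.$$
Hence $\chi_1=\chi_2$, and $u_1=u_2$ by Lemma 9. ∎

## 7. Proof of Theorem 3

Let $(u,\chi)$ be a rate-independent solution and write $e=e(u)$. Minimality gives, for every $t$,
$$\ell(t):=-\Delta\chi+(1+2e)\chi-1\le0$$
when tested with bounded nonnegative $H^1$ functions. Therefore $-\Delta(\chi(t)^2)\le2$ weakly. Using also monotonicity in time,
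$$\chi(t)^2\le P_{t-s}[\chi(t)^2]+2(t-s)\le P_{t-s}[\chi(s)^2]+2(t-s).$$
So $\chi^2\in\mathcal S_2$. Lemma 9 gives $\varepsilon(u_t)\in L^6(\Omega_T)$, and hence $e\in H^1(L^3)$ and $\ell(t)\in(H^1)^*$.

*Time regularity.* Subtracting (1), tested with $u_t$, from the energy balance gives
$$\mathcal I(t,\chi(t))-\mathcal I(s,\chi(s))=\int_s^t\!\!\int_\Omega a(\chi)e_t.\tag{17}$$
The functional $\mathcal I(s,\cdot)$ is quadratic, and $\langle\ell(s),\chi(t)-\chi(s)\rangle\ge0$ for $s<t$. Thus
$$\begin{aligned}\tfrac12\|\chi(t)-\chi(s)\|_{H^1}^2&\le\mathcal I(s,\chi(t))-\mathcal I(s,\chi(s))\\&=\int_s^t\!\!\int_\Omega\big(\chi(r)^2-\chi(t)^2\big)e_t(r)\,dx\,dr\le2\|\chi(s)-\chi(t)\|_2\int_s^t\|e_t\|_2 .\end{aligned}$$
The last step uses $0\le\chi(r)-\chi(t)\le\chi(s)-\chi(t)$. It follows that $\chi\in H^1(H^1)$. Differentiating (17) then gives $\langle\ell,\chi_t\rangle=0$ for a.e. $t$.

*Uniqueness.* Suppose two solutions agree on $[0,t_0]$, where $t_0\ge0$. Put
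$$y=\chi_1-\chi_2,\qquad\bar e=e_1-e_2,\qquad M(t)=\sup_{s\le t}\|y(s)\|_{H^1}.$$
The signs of $\ell_i$ and $\partial_t\chi_i$ imply $\langle\ell_1-\ell_2,y_t\rangle\le0$, where
$$\ell_1-\ell_2=-\Delta y+(1+2e_1)y+2\chi_2\bar e.$$
Integrate from $t_0$ to $t$, integrating the last term by parts in time. Since $H^1\subset L^6$,
$$M(t)^2\le CM(t)^2\int_{t_0}^t\|\partial_te_1\|_2+CM(t)\int_{t_0}^t\|\partial_t(\chi_2\bar e)\|_{6/5}.\tag{18}$$

The field (9) has $L^3(\Omega_t)$ norm at most $CM(t)$. By Lemma 9 with $q=3$, the same bound holds for $\varepsilon(\partial_tu_1-\partial_tu_2)$. Hölder's inequality then gives
$$\|\bar e_t\|_{L^2(\Omega_t)}+\sup_{s\le t}\|\bar e(s)\|_2\le CM(t).$$
Since $\partial_t\chi_2\in L^2(L^3)$, we get $\|\partial_t(\chi_2\bar e)\|_{L^2(0,t;L^{6/5})}\le CM(t)$.

Now (18) yields $M(t)^2\le C(t-t_0)^{1/2}M(t)^2$, with $C$ independent of $t_0$. The solutions therefore agree on a further interval of fixed length. Finitely many steps cover $[0,T]$. ∎
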